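\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbX}{\mathbb X}
\newcommand{\bbY}{\mathbb Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bfB}{\mathbf B}
\newcommand{\bfX}{\mathbf X}
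\newcommand{\bfI}{\mathbf I}
\newcommand{\bfJ}{\mathbf J}
\newcommand{\bi}{\mathbf i}
\newcommand{\LB}{\mathbf L_n^{\mathbf B}}
\newcommand{\LX}{\mathbf L_n^{\mathbf X}}
\newcommand{\md}{\mathrm d}
\newcommand{\me}{\mathrm e}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title{A short proof of the enhanced Sanov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The enhanced Sanov theorem of Deuschel, Friz, Maurelli and Slowik is a large
deviation principle for the $k$-layer empirical measure of Brownian rough paths.
We deduce it from the classical Sanov theorem by the inverse contraction
principle alone. One family of compact sets serves for the weak, the
$1$-Wasserstein and the modified Wasserstein topology. The discontinuous rough
path lift need not be approximated, because its measurability is enough. The same
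argument gives the large deviation principle and enhanced propagation of chaos
for weakly interacting diffusions with bounded Lipschitz drift.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Large deviations for enhanced empirical measures}

Rough path theory makes stochastic integration a continuous operation, and
continuous operations preserve limit theorems. This has been used (i) for small
noise large deviations by Ledoux, Qian and Zhang \cite{LQZ}, (ii) for mean-field
limits by Cass and Lyons \cite{CL}, and (iii) for large deviations of empirical
measures by Deuschel, Friz, Maurelli and Slowik \cite{DFMS}. To use the method
for a large deviation principle (LDP), one must first carry the LDP through the
map that lifts a path to a rough path, and this map is discontinuous. We show
that in setting (iii) this step is elementary.

Fix $T>0$, integers $d,k\ge1$ and $\al\in(1/3,1/2)$. Let $B^1,B^2,\dots$ be
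independent $d$-dimensional Brownian motions with initial law $\lambda$, and let
$P$ be their common law on $E=C([0,T];\bbR^d)$. By Sanov's theorem
\cite[Theorem~3.2.17]{DS}, the empirical measures
\[
  L_n^B=\frac1n\sum_{i=1}^n\delta_{B^i}
\]
satisfy an LDP on $\cP(E)$, with the weak topology, whose rate function is the
relative entropy $H(\,\cdot\,|\,P)$. All LDPs below have scale $n$, and a rate
function is \emph{good} if its sublevel sets are compact.

Let $\cC=\cC_g^{0,\al}([0,T];\bbR^{kd})$ be the space of geometric rough paths
and $S\colon E^k\to\cC$ the measurable Stratonovich lift; both are recalled in
Section~\ref{sec:not}. Write $[n]=\{1,\dots,n\}$. For $\bi=(i_1,\dots,i_k)$, with
repetitions allowed, put $B^\bi=(B^{i_1},\dots,B^{i_k})$ and $\bfB^\bi=S(B^\bi)$.
The \emph{enhanced $k$-layer empirical measure} is
\[
  \LB=\frac1{n^k}\sum_{\bi\in[n]^k}\delta_{\bfB^\bi}=F(L_n^B),
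  \qquad\text{where}\quad F(Q)=S_*(Q^{\otimes k}).
\]
For $\mu\in\cP(\cC)$, let $\Pi\mu\in\cP(E)$ be the law under $\mu$ of the first
$d$ coordinates of the underlying path, and set
\[
  \cM=\{\mu\in\cP(\cC):\ \mu=F(\Pi\mu)\}.
\]
The stronger topologies require the following condition on the initial law:
\begin{equation}\label{eq:int}
  \int_{\bbR^d}\me^{c|x|^{1+\ve}}\,\lambda(\md x)<\infty
  \qquad\text{for some }c>0 .
\end{equation}

\begin{theorem}[Enhanced Sanov theorem]\label{thm:main}
The sequence $(\LB)$ satisfies an LDP with good rate function
\[
  \bfI(\mu)=\begin{cases}H(\Pi\mu\,|\,P),&\text{if }\mu=F(\Pi\mu),\\
  +\infty,&\text{otherwise},\end{cases}
\]
on each of the following spaces:
\begin{enumerate}
\item[(a)] $\cP(\cC)$ with the weak topology, for every $\lambda$;
\item[(b)] $\cP_1(\cC)$ with the $1$-Wasserstein metric, if \eqref{eq:int} holds
for some $\ve>0$;
\item[(c)] the modified Wasserstein space $\cP_{(\|\cdot\|+N)^{1+\ve}}(\cC)$ of
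Definition~\ref{def:mod}, for every $\ve\in(0,1]$ for which \eqref{eq:int} holds.
\end{enumerate}
\end{theorem}

This is Theorem~1.1 of \cite{DFMS}, in the detailed form of Theorems~5.1 and~5.5
there.\footnote{Numbers refer to the arXiv version. The proof of Lemma~4.9 there
takes $\ve<1$. We include $\ve=1$, and (c) is false for $\ve>1$; see
Remark~\ref{rem:eps}.}

The idea of the proof is to go backwards. The map $F$ is discontinuous, but $\Pi$
is continuous, is injective on $\cM$, and sends $\LB$ to $L_n^B$. By the inverse
contraction principle it therefore suffices to prove exponential tightness
\emph{with compact sets that lie inside $\cM$}. Bounds on H\"older norms do not
give such sets, since a H\"older ball contains many rough paths above the same
path. However, the rough paths that equal the lift of their own underlying path
form a Borel set of full measure. Inner regularity provides compact subsets of
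this set whose complements are as small as we wish, and we use these in place of
H\"older balls.

The argument also covers interacting particles. Let
$b\colon\bbR^d\times\bbR^d\to\bbR^d$ be bounded and Lipschitz, and consider
\begin{equation}\label{eq:ips}
  X^{i,n}_t=B^i_t+\frac1n\sum_{j=1}^n\int_0^t b(X^{i,n}_s,X^{j,n}_s)\,\md s,
  \qquad i\in[n].
\end{equation}
Put $L_n^X=\frac1n\sum_i\delta_{X^{i,n}}$ and $\LX=F(L_n^X)$. For $Q\in\cP(E)$,
let $\Phi(Q)$ be the law of the solution of
\begin{equation}\label{eq:Phi}
  Y_t=B^1_t+\int_0^t b_Q(s,Y_s)\,\md s,
  \qquad b_Q(s,z)=\int_E b(z,y_s)\,Q(\md y).
\end{equation}

\begin{theorem}\label{thm:ips}
In each of the cases (a), (b), (c), the sequence $(\LX)$ satisfies an LDP with
good rate function
\[
  \bfJ(\mu)=\begin{cases}H(\Pi\mu\,|\,\Phi(\Pi\mu)),&\text{if }\mu=F(\Pi\mu),\\
  +\infty,&\text{otherwise}.\end{cases}
\]
\end{theorem}

\begin{corollary}[Enhanced propagation of chaos]\label{cor:poc}
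The map $\Phi$ has a unique fixed point $\bar Q$, the law of the McKean--Vlasov
diffusion. If $\bar X^1,\dots,\bar X^k$ are independent with law $\bar Q$, then
$S(X^{1,n},\dots,X^{k,n})$ converges in law in $\cC$ to
$S(\bar X^1,\dots,\bar X^k)$.
\end{corollary}

For $b\in C_b^2$ these are Theorems~1.2 and~1.4 of \cite{DFMS}.

Section~\ref{sec:not} fixes notation and states the two textbook facts on
Brownian rough paths that we use. Section~\ref{sec:sanov} constructs the compact
sets and proves Theorem~\ref{thm:main}(a). Section~\ref{sec:mod} proves (b) and
(c). Theorem~\ref{thm:ips} and Corollary~\ref{cor:poc} are proved in
Sections~\ref{sec:ips} and~\ref{sec:poc}. The appendix is not used in the proofs.

\subsection{Relation to the work of Deuschel--Friz--Maurelli--Slowik and others}

The proof in \cite{DFMS} has two stages. The first establishes Sanov's theorem in
the Wasserstein metric and replaces $S$ by piecewise linear lifts. It then
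verifies the two hypotheses of the extended contraction principle: the
approximation is exponentially good, and it is uniform on entropy sublevel sets.
This uses a rate of convergence for the piecewise linear lifts, Hoeffding's
decomposition and Orlicz duality. The second stage passes to the modified
Wasserstein topology by exponential tightness and inverse contraction, using
Hoeffding's decomposition again and the tail estimate of Cass, Litterer and Lyons
\cite{CLL}.

Our proof follows the scheme of the second stage
\cite[Lemmas~4.7 and~4.10]{DFMS}. The new point is that with a different choice
of compact sets (Proposition~\ref{prop:tight}) this stage proves the whole
theorem, so that the first stage can be dropped. We also replace the appeal to
\cite{CLL} by a few lines based on Brownian scaling, and we treat all $k$ and all
repeated indices together. Neither the regularity of the modified topology nor
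any semicontinuity of its weight is needed.

Discontinuous functions of $k$-tuples have also been studied in the theory of
$U$-statistics. Eichelsbacher and Schmock \cite{ES} prove an LDP for products of
empirical measures in topologies finer than that of setwise convergence.
Theorem~\ref{thm:main}(a) can be deduced from it by contraction, but this only
moves the difficulty into the quoted theorem. Liu and Wu \cite{LW} approximate a
measurable kernel by continuous ones and verify the same two hypotheses as
\cite{DFMS}; see \cite[Section~2]{HHMT} for an account of such approximation
methods. We use none of these results.

The individual tools are known. Lemma~\ref{lem:inv} is the inverse contraction
principle \cite[Theorem~4.2.4]{DZ}. Lemma~\ref{lem:G} is a variant of the
Vitali--Carath\'eodory theorem, and for $W=0$ it is the usual device for
exponential tightness in Sanov's theorem, cf.\ \cite[Section~6.2]{DZ}.
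Lemma~\ref{lem:hoeff} is Hoeffding's averaging argument \cite{Ho}. The use of the
Markov property to bound greedy partitions, as in Lemma~\ref{lem:N}, appears in
much greater generality in Cass and Ogrodnik \cite{CO}. The pathwise
transformation in Section~\ref{sec:ips} is due to Tanaka \cite{Ta}; see also
\cite{CDFM,Fi}. We prove each of these lemmas in the form needed.

\section{Basic notation and facts on rough paths}\label{sec:not}

We follow \cite{FH,FV}, and keep track of starting points as in \cite{DFMS}. The
letters $c,C$ denote positive constants that may change between occurrences.

A Lipschitz path $x$ in $\bbR^{kd}$ has the canonical lift
$(x_0,\,x_{s,t},\,\int_s^t x_{s,r}\otimes\md x_r)_{s<t}$, where
$x_{s,t}=x_t-x_s$. The Polish space $\cC$ consists of the limits
$\bfX=(X_0,X,\bbX)$ of lifts of smooth paths in the metric
\[
  |X_0-Y_0|+\sup_{s<t}\frac{|X_{s,t}-Y_{s,t}|}{|t-s|^\al}
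  +\sup_{s<t}\frac{|\bbX_{s,t}-\bbY_{s,t}|}{|t-s|^{2\al}} .
\]
We write
\[
  \|\bfX\|_\al=\sup_{s<t}\frac{|X_{s,t}|}{|t-s|^\al}
  +\sup_{s<t}\frac{|\bbX_{s,t}|^{1/2}}{|t-s|^\al}.
\]
The increments $\bfX_{s,t}=(X_{s,t},\bbX_{s,t})$ lie in the group
$G^2(\bbR^{kd})$, whose Carnot--Carath\'eodory norm $\|\cdot\|_{\rm cc}$ is
homogeneous under dilations. The associated $\al$-H\"older distance $d_\al$
induces the same topology on $\cC$, and
\begin{equation}\label{eq:dal}
  d_\al(\bfX,0)\le C\,(|X_0|+\|\bfX\|_\al).
\end{equation}
As in \cite{DFMS}, the space $\cP_1(\cC)$ and its Wasserstein metric refer to
$d_\al$.

Let $\pi\colon\cC\to E^k$ send $\bfX$ to the path $t\mapsto X_0+X_{0,t}$, and let
$\pi_1\colon\cC\to E$ be its first component. These maps are continuous, so
$\Pi=(\pi_1)_*$ is weakly continuous.\footnote{In \cite{DFMS}, $\Pi\mu$ is viewed
as a measure on the separable H\"older space $C^{0,\al}([0,T];\bbR^d)$. This is a
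Borel subset of $E$, with the induced Borel $\sigma$-field, and it carries $P$ and
every $\Pi\mu$. The rate functions are therefore the same.} For $x\in E^k$, define
$S(x)$ as the limit in $\cC$ of the canonical lifts of the dyadic piecewise linear
interpolations of $x$, and put $S(x)=0$ if there is no limit. The map $S$ is
Borel.

\begin{prop}\label{prop:ebm}
For every $\bi\in\bbN^k$ the following hold.
\begin{enumerate}
\item[(i)] Almost surely, $\bfB^\bi=S(B^\bi)$ is the Stratonovich lift of
$B^\bi$. In particular $\pi(\bfB^\bi)=B^\bi$.
\item[(ii)] $\bbE\exp(c\|\bfB^\bi\|_\al^2)<\infty$ for some $c>0$.
\end{enumerate}
\end{prop}

For standard Brownian motion see \cite[Sections~13.2 and~13.3]{FV}. The starting
point plays no role. Repeated indices are covered because $B^\bi$ is a linear
image of a standard Brownian motion, and both the interpolated lifts and the
Stratonovich lift commute with linear maps. By (i), almost surely,
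\begin{equation}\label{eq:proj}
  \pi_*\LB=(L_n^B)^{\otimes k}\qquad\text{and}\qquad\Pi\LB=L_n^B .
\end{equation}
Part (ii) is not needed for the weak topology.

\section{The enhanced Sanov theorem}\label{sec:sanov}

We first recall the inverse contraction principle, and then construct the compact
sets to which it will be applied.

\subsection{The inverse contraction principle}

Note that the set $M$ in the next statement need not be closed.

\begin{lemma}\label{lem:inv}
Let $\Theta\colon\cX\to\cY$ be a continuous map between Hausdorff spaces,
injective on a subset $M\subset\cX$. Let $Z_n$ be random elements of $\cX$ such
that $\Theta(Z_n)$ satisfies an LDP with lower semicontinuous rate function $h$.
Suppose that for every $a>0$ there is a compact set $\cK_a\subset M$ with
$\bbP[Z_n\notin\cK_a]\le\me^{-an}$ for all large $n$. Then $Z_n$ satisfies an LDP
with the good rate function $J$ that equals $h\circ\Theta$ on $M$ and $+\infty$
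elsewhere.
\end{lemma}

\begin{proof}
Let $D\subset\cX$ be closed. The set $\Theta(D\cap\cK_a)$ is compact, hence
closed, and $h\ge\inf_DJ$ on it. Since
\[
  \bbP[Z_n\in D]\le\bbP[\Theta(Z_n)\in\Theta(D\cap\cK_a)]+\me^{-an},
\]
the upper bound follows on letting $n\to\infty$ and then $a\to\infty$.

Let $O\subset\cX$ be open, let $x\in O$ with $J(x)<\infty$, and take $a>J(x)$. By
injectivity on $M$, the open set $U=\cY\setminus\Theta(\cK_a\setminus O)$ contains
$\Theta(x)$. The lower bound follows from
\[
  \bbP[Z_n\in O]\ge\bbP[\Theta(Z_n)\in U]-\me^{-an}
  \ge\me^{-nJ(x)-o(n)}-\me^{-an}.
\]

Finally, the lower bound for $O=\cX\setminus\cK_a$ shows that $J\ge a$ outside
$\cK_a$. So for $r<a$ the set $\{J\le r\}=\cK_a\cap\Theta^{-1}\{h\le r\}$ is
compact.
\end{proof}

\subsection{Exponential tightness inside \texorpdfstring{$\cM$}{M}}

\begin{prop}\label{prop:tight}
Let $V\colon\cC\to[0,\infty)$ be a Borel function such that
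\begin{equation}\label{eq:V}
  \max_{\bi\in[k]^k}\bbE\,\me^{cV(\bfB^\bi)}<\infty\qquad\text{for some }c>0 .
\end{equation}
Then for every $a>0$ there is a weakly compact set $\cK_a\subset\cM$ such that
\[
  \sup_{\mu\in\cK_a}\int V\,\md\mu<\infty
  \qquad\text{and}\qquad
  \bbP[\LB\notin\cK_a]\le\me^{-an}\quad\text{for all }n\ge k .
\]
\end{prop}

The proof rests on two lemmas. In the first it is important that $W$ may take the
value $+\infty$.

\begin{lemma}\label{lem:G}
Let $\nu$ be a finite Borel measure on a Polish space, and let $W$ be a Borel
function with values in $[0,\infty]$ and $\int\me^W\md\nu<\infty$. Then there is
a function $G\ge W$ with compact sublevel sets and $\int\me^G\md\nu<\infty$.
\end{lemma}

\begin{proof}
By inner regularity, for each integer $j\ge0$ there is a compact set
$K_j\subset\{W\le j\}$ with $\nu(K_j^c)\le\nu(W>j)+\me^{-2j}$. Put
$G(x)=\inf\{j:x\in K_j\}$, with $\inf\emptyset=\infty$. Then $G\ge W$, the sets
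$\{G\le j\}=K_0\cup\dots\cup K_j$ are compact, and
\[
  \me^G\le1+\sum_{j\ge0}\me^{j+1}\mathbf 1_{K_j^c}.
\]
The right side is $\nu$-integrable, because
$\sum_{j\ge0}\me^j\nu(W>j)\le2\int\me^W\md\nu$.
\end{proof}

\begin{lemma}\label{lem:hoeff}
Let $G\colon\cC\to[0,\infty]$ be Borel and
$A=\max_{\bi\in[k]^k}\bbE\,\me^{G(\bfB^\bi)}$. For $n\ge k$ and
$m=\lfloor n/k\rfloor$,
\[
  \bbE\exp\Big(m\int G\,\md\LB\Big)\le A^m .
\]
\end{lemma}

\begin{proof}
The permutations $\sigma$ of $[n]$ act on $[n]^k$ by
$\sigma\bi=(\sigma(i_1),\dots,\sigma(i_k))$. A tuple $\bi$ has at most $k$
distinct entries. So its orbit contains tuples $\bi^1,\dots,\bi^m$ such that the
entries of $\bi^l$ lie in $\{(l-1)k+1,\dots,lk\}$. The sum
$\sum_\sigma G(\bfB^{\sigma\bi})$ depends only on the orbit of $\bi$, and hence
\[
  m\int G\,\md\LB
  =\frac{m}{n^k\,n!}\sum_{\bi,\sigma}G(\bfB^{\sigma\bi})
  =\frac1{n^k\,n!}\sum_{\bi,\sigma}\ \sum_{l=1}^mG(\bfB^{\sigma\bi^l}).
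\]
For fixed $(\bi,\sigma)$, the $m$ terms of the inner sum involve disjoint sets of
Brownian motions. They are therefore independent copies of $G(\bfB^{\bi^1})$,
where $\bi^1\in[k]^k$, and the exponential of the inner sum has mean at most
$A^m$. Apply Jensen's inequality to the average over $(\bi,\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
The set
\[
  \Gamma=\{\bfX\in\cC:\ S(\pi(\bfX))=\bfX\}
\]
is Borel, and it contains each $\bfB^\bi$ almost surely by
Proposition~\ref{prop:ebm}(i). So Lemma~\ref{lem:G} applies to
\[
  \nu=\sum_{\bi\in[k]^k}\Law(\bfB^\bi),\qquad
  W=\begin{cases}cV&\text{on }\Gamma,\\+\infty&\text{outside }\Gamma,\end{cases}
\]
with $c$ from \eqref{eq:V}. Let $G$ be the resulting function, and let
$A<\infty$ be as in Lemma~\ref{lem:hoeff}. Put $R=\log A+2ka$ and
\[
  \cK_a=\Big\{\mu\in\cP(\cC):\ \int G\,\md\mu\le R,\quad
  \pi_*\mu=(\Pi\mu)^{\otimes k}\Big\}.
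\]
The first condition defines a tight set, since $G$ has compact sublevel sets. It
defines a weakly closed set, since $G$ is nonnegative and lower semicontinuous.
The second condition is closed because both sides are weakly continuous in $\mu$.
By Prokhorov's theorem, $\cK_a$ is weakly compact.

Let $\mu\in\cK_a$. From $G\ge W$ we get $\int V\,\md\mu\le R/c$ and
$\mu(\Gamma)=1$. The latter gives
\[
  \mu=S_*\pi_*\mu=S_*\big((\Pi\mu)^{\otimes k}\big)=F(\Pi\mu),
\]
so that $\cK_a\subset\cM$.

By \eqref{eq:proj}, $\LB$ satisfies the second condition almost surely. Markov's
inequality and Lemma~\ref{lem:hoeff}, with $m=\lfloor n/k\rfloor\ge n/(2k)$, give
\[
  \bbP[\LB\notin\cK_a]\le\me^{-mR}A^m=\me^{-2kam}\le\me^{-an}.\qedhere
\]
\end{proof}

\subsection{The LDP in the weak topology}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Apply Lemma~\ref{lem:inv} with $\cX=\cP(\cC)$, $\cY=\cP(E)$, $\Theta=\Pi$,
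$M=\cM$ and $Z_n=\LB$. The map $\Pi$ is continuous, and it is injective on $\cM$
because $F\circ\Pi$ is the identity there. By \eqref{eq:proj} and Sanov's theorem,
$\Pi\LB$ satisfies an LDP with rate function $H(\,\cdot\,|\,P)$.
Proposition~\ref{prop:tight} with $V=0$ supplies the compact sets.
\end{proof}

\section{The modified Wasserstein space}\label{sec:mod}

For the stronger topologies only the weight $V$ changes. We check that the sets
$\cK_a$ remain compact and that the weight satisfies \eqref{eq:V}.

\subsection{The topology and its compact sets}

For $\bfX\in\cC$, denote the $1/\al$-variation on $[s,t]$ by
\[
  v(s,t)=\sup_{s=t_0<\dots<t_r=t}
  \Big(\sum_{l=1}^r\|\bfX_{t_{l-1},t_l}\|_{\rm cc}^{1/\al}\Big)^{\al}
  \le C\,\|\bfX\|_\al\,|t-s|^\al .
\]
It is Borel in $\bfX$, nondecreasing in $t$, and continuous in $(s,t)$
\cite[Proposition~5.8]{FV}. The greedy partition of \cite{CLL} and its counting
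function are
\[
  \tau_0=0,\qquad\tau_{j+1}=\inf\{t>\tau_j:v(\tau_j,t)\ge1\},\qquad
  N(\bfX)=\sup\{j:\tau_j<T\}.
\]
By the properties of $v$ just listed, the $\tau_j$ are Borel, and $N$ is Borel and
finite. Set
\[
  V_\ve(\bfX)=\big(|X_0|+\|\bfX\|_\al+N(\bfX)\big)^{1+\ve}.
\]

\begin{definition}[{\cite[Definition~4.4]{DFMS}}]\label{def:mod}
The \emph{modified Wasserstein space}
$\cP_{V_\ve}=\cP_{(\|\cdot\|+N)^{1+\ve}}(\cC)$ consists of all $\mu\in\cP(\cC)$
with $\int V_\ve\,\md\mu<\infty$. A subset $D$ is closed if it contains every
$\mu\in\cP_{V_\ve}$ that is the weak limit of a sequence $\mu_j\in D$ with
$\sup_j\int V_\ve\,\md\mu_j<\infty$.
\end{definition}

The topologies of $\cP_{V_\ve}$ and $\cP_1(\cC)$ are finer than the weak topology.
Hence both spaces are Hausdorff, and $\Pi$ is continuous on both. The enhanced
empirical measures are random elements of both.\footnote{In $\cP_1(\cC)$ they
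depend continuously on their atoms. A closed set $D\subset\cP_{V_\ve}$ is Borel
for the weak topology, since $D=\bigcup_{r\in\bbN}(U_r\cap\overline{D\cap U_r})$,
where $U_r=\{\mu:\int V_\ve\,\md\mu\le r\}$ and the bar denotes weak closure.}

\begin{lemma}\label{lem:cpt}
If $\cK\subset\cP(\cC)$ is weakly compact and
$\sup_{\mu\in\cK}\int V_\ve\,\md\mu<\infty$, then $\cK$ is compact in
$\cP_{V_\ve}$ and in $\cP_1(\cC)$.
\end{lemma}

\begin{proof}
With the weak topology $\cK$ is compact and metrizable, so it suffices to show
that its inclusion into each space is continuous. If $D$ is closed in
$\cP_{V_\ve}$, then $D\cap\cK$ is weakly sequentially closed in $\cK$ by
Definition~\ref{def:mod}. This settles the first case. For the second,
\eqref{eq:dal} gives $d_\al(\cdot,0)^{1+\ve}\le CV_\ve$, so $d_\al(\cdot,0)$ is
uniformly integrable over $\cK$. Weak convergence together with this uniform
integrability is $1$-Wasserstein convergence
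\cite[Definition~6.8 and Theorem~6.9]{Vi}.
\end{proof}

\subsection{The LDP in the Wasserstein topologies}

\begin{lemma}\label{lem:N}
For every $\bi$ there is $c>0$ with $\bbE\exp(cN(\bfB^\bi)^2)<\infty$.
\end{lemma}

\begin{proof}
Run the Brownian motions on $[0,\infty)$, and define $v$ and the $\tau_j$ from the
Stratonovich lift of $B^\bi$ on the whole half-line. This does not change $N$, and
the $\tau_j$ are stopping times. By Brownian scaling, $v(0,t)$ has the law of
$\sqrt{t/T}\,v(0,T)$. Thus
\[
  \bbP[\tau_1\le t]=\bbP[v(0,t)\ge1]=\bbP[v(0,T)^2\ge T/t],\qquad t>0,
\]
which says that $T/\tau_1$ has the law of $v(0,T)^2$. In particular
$0<\tau_1<\infty$ almost surely, and by Proposition~\ref{prop:ebm}(ii) there is
$\eta>0$ with $A:=\bbE\,\me^{\eta T/\tau_1}<\infty$.

The increments of the lift after time $\tau_j$ are those of the Stratonovich lift
of $B^\bi_{\tau_j+\cdot}-B^\bi_{\tau_j}$. By the strong Markov property, the gaps
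$\theta_j=\tau_j-\tau_{j-1}$ are therefore independent copies of $\tau_1$. If
$N\ge m$, then $\theta_1+\dots+\theta_m<T$, and the Cauchy--Schwarz inequality
gives $\sum_{j=1}^mT/\theta_j\ge m^2$. By Markov's inequality,
\[
  \bbP[N(\bfB^\bi)\ge m]\le\me^{-\eta m^2}A^m ,
\]
so any $c<\eta$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
Condition \eqref{eq:int} persists when $\ve$ is decreased, so we may assume
$\ve\le1$ in (b) as well. Then, almost surely,
\[
  V_\ve(\bfB^\bi)\le C\Big(1+\sum_{l=1}^k|B_0^{i_l}|^{1+\ve}
  +\|\bfB^\bi\|_\al^2+N(\bfB^\bi)^2\Big).
\]
Each term on the right has an exponential moment, by \eqref{eq:int},
Proposition~\ref{prop:ebm}(ii) and Lemma~\ref{lem:N}. By H\"older's inequality,
$V_\ve$ satisfies \eqref{eq:V}. The sets $\cK_a$ that
Proposition~\ref{prop:tight} gives for $V=V_\ve$ are compact in $\cP_1(\cC)$ and
in $\cP_{V_\ve}$ by Lemma~\ref{lem:cpt}. Now apply Lemma~\ref{lem:inv} as in part
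(a), with $\cX$ either of these spaces and $M=\cM\cap\cX$.
\end{proof}

\section{Large deviations for weakly interacting diffusions}\label{sec:ips}

We compose $\Pi$ with the map that recovers the noise from the particles. For
$Q\in\cP(E)$, with $b_Q$ as in \eqref{eq:Phi}, define
\[
  \psi_Q(x)_t=x_t-\int_0^tb_Q(s,x_s)\,\md s,\qquad\Psi(Q)=(\psi_Q)_*Q .
\]
Since $b_Q$ is bounded and Lipschitz in space, $\psi_Q$ is a homeomorphism of $E$,
and $\Phi(Q)=(\psi_Q^{-1})_*P$.

\begin{lemma}\label{lem:Psi}
The map $\Psi\colon\cP(E)\to\cP(E)$ is weakly continuous and injective. Moreover
\[
  \Psi(L_n^X)=L_n^B\qquad\text{and}\qquad H(\Psi(Q)\,|\,P)=H(Q\,|\,\Phi(Q)).
\]
\end{lemma}

\begin{proof}
Equation \eqref{eq:ips} says that $\psi_{L_n^X}(X^{i,n})=B^i$, which gives the
first identity. The second is the invariance of relative entropy under the
homeomorphism $\psi_Q$.

Let $\varrho$ be the bounded Lipschitz metric on $\cP(E)$. The functions
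$y\mapsto b(z,y_s)$ are bounded and Lipschitz uniformly in $(s,z)$, so
\[
  \|\psi_Q(x)-\psi_{Q'}(x')\|_\infty
  \le C\big(\|x-x'\|_\infty+\varrho(Q,Q')\big).
\]
Testing against bounded Lipschitz functions gives
$\varrho(\Psi(Q),\Psi(Q'))\le C\varrho(Q,Q')$.

Suppose that $\Psi(Q)=\Psi(Q')=\nu$. Put $u=\psi_Q^{-1}$ and $u'=\psi_{Q'}^{-1}$,
so that $Q=u_*\nu$ and $Q'=u'_*\nu$. Then $u$ and $u'$ both solve
\[
  u_t(w)=w_t+\int_0^t\!\int_Eb\big(u_s(w),u_s(\tilde w)\big)\,
  \nu(\md\tilde w)\,\md s,\qquad w\in E.
\]
The function $\Delta(t)=\sup_w|u_t(w)-u'_t(w)|$ is bounded by $2T\|b\|_\infty$ and
satisfies $\Delta(t)\le C\int_0^t\Delta(s)\,\md s$. By Gronwall's lemma $u=u'$,
and so $Q=Q'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ips}]
Put $\kappa=T\|b\|_\infty^2$. By Girsanov's theorem, $(X^{1,n},\dots,X^{n,n})$ has
the law that $(B^1,\dots,B^n)$ has under the density
\[
  \rho_n=\exp\big(\xi_T-\tfrac12\langle\xi\rangle_T\big),\qquad
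  \xi_t=\frac1n\sum_{i,j=1}^n\int_0^tb(B_s^i,B_s^j)\cdot\md B_s^i .
\]
Since $\langle\xi\rangle_T\le\kappa n$ and
$\bbE\exp(2\xi_T-2\langle\xi\rangle_T)=1$, we have
$\bbE\rho_n^2\le\me^{\kappa n}$. Let $\cX$ be one of the three spaces, and let
$\cK_a$ be the compact sets used for it in the proof of Theorem~\ref{thm:main}. By
the Cauchy--Schwarz inequality, for $n\ge k$,
\[
  \bbP[\LX\notin\cK_{2a+\kappa}]
  \le\me^{\kappa n/2}\,\bbP[\LB\notin\cK_{2a+\kappa}]^{1/2}\le\me^{-an}.
\]
By absolute continuity, \eqref{eq:proj} gives $\Pi\LX=L_n^X$ almost surely. So by
Lemma~\ref{lem:Psi}, the map $\Theta=\Psi\circ\Pi$ is continuous, is injective on
$\cM\cap\cX$, and satisfies $\Theta(\LX)=L_n^B$ almost surely. Sanov's theorem and
Lemma~\ref{lem:inv} give the LDP. The rate function is infinite outside $\cM$, and
on $\cM$ it equals $H(\Psi(\Pi\mu)\,|\,P)=H(\Pi\mu\,|\,\Phi(\Pi\mu))$.
\end{proof}

\section{Application: enhanced propagation of chaos}\label{sec:poc}

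The passage from the LDP to propagation of chaos is the one in
\cite[Section~7]{DFMS}.

\begin{proof}[Proof of Corollary~\ref{cor:poc}]
Work in the weak topology. The good rate function $\bfJ$ attains its infimum,
which is $0$. If $\bfJ(\mu)=0$, then $\mu=F(Q)$ for a fixed point $Q$ of $\Phi$.
The equation $Q=\Phi(Q)$ is equivalent to $\Psi(Q)=P$, and $\Psi$ is injective.
So $\Phi$ has exactly one fixed point $\bar Q$, and $F(\bar Q)$ is the only zero
of $\bfJ$. By the large deviation upper bound, $\LX\to F(\bar Q)$ in probability.

The particles are exchangeable, and only a fraction $O(1/n)$ of the tuples in
$[n]^k$ have a repeated entry. Hence, for $\varphi\in C_b(\cC)$,
\[
  \bbE\,\varphi\big(S(X^{1,n},\dots,X^{k,n})\big)
  =\bbE\int\varphi\,\md\LX+O(1/n)\ \longrightarrow\ \int\varphi\,\md F(\bar Q),
\]
and $F(\bar Q)$ is the law of $S(\bar X^1,\dots,\bar X^k)$.
\end{proof}

\appendix

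\section{Two remarks on the modified Wasserstein space}

\begin{remark}[The range of $\ve$]\label{rem:eps}
Theorem~\ref{thm:main}(c) fails for $\ve>1$, even when $\lambda=\delta_0$. For
$r\ge1$, let $P_r$ be the law of Brownian motion with a constant drift of length
$r$, and put $Q_r=(1-r^{-2})P+r^{-2}P_r$. By convexity $H(Q_r\,|\,P)\le T/2$. The
density of $Q_r$ lies in $L^2(P)$ and $V_\ve(\bfB^\bi)$ has all moments, so
$F(Q_r)\in\cP_{V_\ve}$. Also $\Pi F(Q_r)=Q_r$, so $\bfI(F(Q_r))\le T/2$. For
$2<q<1+\ve$, the map $\mu\mapsto\int|X_{0,T}|^q\,\md\mu$ is continuous on
$\cP_{V_\ve}$ by uniform integrability. Its value at $F(Q_r)$ is at least
$T^qr^{q-2}$, which is unbounded in $r$. Hence $\{\bfI\le T/2\}$ is not compact.
\end{remark}

\begin{remark}[Semicontinuity of $N$]
It is useful that Proposition~\ref{prop:tight} allows any Borel weight. With the
non-strict inequality in the definition of $\tau_{j+1}$, the function $N$ is not
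lower semicontinuous, although this is stated in \cite[Lemma~4.2]{DFMS}. A path
that runs linearly through a unit segment during $[0,T/2]$ and then rests has
$N=1$, while its multiples by factors in $(0,1)$ have $N=0$. The proof above shows
that the theorem holds with the definition as it stands.
\end{remark}

\end{document}
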